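\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tr}{\tilde r}
\newcommand{\tw}{\tilde\omega}

\title{Supermarket Model on Graphs:\\ The Exact Condition and the Exact Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
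\maketitle

\begin{abstract}
We study the power-of-$d$ policy on a graph with $N$ vertices, where a task arriving at a vertex joins the shortest of the queues at that vertex and at $d-1$ random neighbors. Budhiraja, Mukherjee and Wu gave a sufficient condition for the occupancy process to follow the classical mean-field equations over bounded time intervals. We determine exactly when this happens and how large the error is. Let $D_v$ be the degree of $v$, let $\rho_v=\sum_{u\sim v}1/D_u$, and let $\Delta$ be the vertex average of $1/(1+D_v)+\min\{|\rho_v-1|,|\rho_v-1|^2\}$. For every graph and i.i.d.\ initial queues, the largest error in the expected occupancy over a given time interval lies between two constant multiples of $\Delta$. For arrival rates below one and light-tailed initial queues, this holds on the whole half-line, and the root mean square error has exact order $\Delta+N^{-1/2}$. The upper bounds carry over to the steady state, where the previously known rate was a negative power of a logarithm. The condition $\Delta\to0$ is necessary and sufficient both for the fluid limit and for convergence of the stationary occupancy to the classical fixed point. Erd\H{o}s--R\'enyi graphs satisfy it almost surely whenever their mean degree diverges.
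\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
Place a unit-rate exponential server at each vertex of a graph, and let each vertex receive a Poisson stream of tasks of rate $\lambda$. A task inspects the queue at its own vertex and at $d-1$ random neighbors, and joins the shortest. On the complete graph this is the JSQ($d$) policy of Mitzenmacher~\cite{Mit} and Vvedenskaya, Dobrushin and Karpelevich~\cite{VDK}. As the number of servers grows, the fractions of queues of each length follow a system of ordinary differential equations (ODE), whose fixed point has a doubly exponential tail.

Sparser graphs model systems in which geography or the placement of data limits where a task can go. Write $D_v$ for the degree of $v$ and $\rho_v=\sum_{u\sim v}1/D_u$. Budhiraja, Mukherjee and Wu~\cite[Theorem 2.1]{BMW} proved that the classical limit persists on bounded time intervals if
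\begin{equation}\label{eq:old}
\min_v D_v\to\infty\qquad\text{and}\qquad \max_v|\rho_v-1|\to0 .
\end{equation}
Their argument bounds the error by a multiple of $(\min_vD_v)^{-1/2}+\max_v|\rho_v-1|$, with a constant that grows with the horizon. It is natural to ask which graphs have the classical limit, what the true size of the error is, and whether the answers change over long times.

\paragraph{Related work.}
Rutten and Mukherjee obtained steady-state limits for bipartite compatibility graphs, first under an expansion hypothesis~\cite{RM1} and then without one~\cite{RM2}. The latter is the closest work to ours. It bounds the stationary mean square error by $C/\log(1/\max\{\phi^2,\gamma\})^{\alpha}$ for some $\alpha>0$, where $\phi$ is the \emph{largest} load imbalance of a server and $\gamma$ is the average inverse degree of a dispatcher. It also gives a finite-horizon bound that allows some non-i.i.d.\ initial states. In the converse direction, Goldsztajn and Ferragut~\cite{GF} showed that networks with bounded average flexibility have at least geometric stationary tails, so that degrees must diverge.

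On the complete graph the bias is of order $1/N$; see Luczak and McDiarmid~\cite{LM2} and, for the generator method, Gast~\cite{Gast}. For general Markov dynamics on networks, finite-horizon error bounds are known for mean-field equations indexed by the vertices~\cite{KR} or by a graphon~\cite{AG}. Those in~\cite{KR} include bounds of the order of the inverse degree. We are not aware of an earlier necessary and sufficient condition for the classical JSQ($d$) limit, or of two-sided error bounds valid for all graphs.

\paragraph{Main contributions.}
We show that one parameter, $\Delta(G)$ in \eqref{eq:Delta}, answers all three questions. It involves only averages over vertices. The bias of the ODE is of exact order $\Delta(G)$ for every graph, on every finite horizon and, when $\lambda<1$, on the infinite horizon (Theorem~\ref{th:rate}). Consequently $\Delta(G_N)\to0$ characterizes the fluid limit (Theorem~\ref{th:iff}). It also characterizes convergence in steady state, where we replace the logarithmic rate of~\cite{RM2} by an error of order at most $\Delta+N^{-1/2}$ (Theorem~\ref{th:stat} and Remark~\ref{rem:RM}). For Erd\H{o}s--R\'enyi graphs, the logarithmic degree requirement in the quenched theorem of~\cite{BMW} disappears (Theorem~\ref{th:ER}).

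As in~\cite{Szn,BMW}, we couple the queues with independent McKean--Vlasov processes. The new step is to give these processes a small surplus or deficit $a$ in their arrival rate, to estimate only one-sided discrepancies, and to integrate over $a$. This recovers a quadratic estimate from $\ell_1$ estimates, in the spirit of Kruzhkov's entropies for conservation laws~\cite{Kru}. The converses rest on positive correlations between queues. In steady state we add an entropy argument, suggested by the inequality of Baum and Eagon~\cite{BE}.

\paragraph{Organization of the paper.}
Section~\ref{sec:main} describes the model and states the results. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:concl} discusses what remains open.

\paragraph{Notation.}
For $f$ indexed by $[N]=\{1,\dots,N\}$, put $\av f=\av{f_v}=N^{-1}\sum_vf_v$. Let $\psi(x)=\min\{|x|,x^2\}$, so that $\psi(x+y)\le4\psi(x)+4\psi(y)$. Positive finite constants $c,C$ may change from line to line. They may depend on $d$, $\lambda$, the initial law and the horizon, but never on $N$ or the graph. We write $f\asymp g$ for $cg\le f\le Cg$. Monotonicity is meant in the weak sense.

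\section{Model description and main results}\label{sec:main}

Fix $d\ge2$, $\lambda>0$ and a simple graph $G$ on $[N]$. A task arriving at $v$ samples $d-1$ distinct neighbors uniformly and joins the shortest of the $d$ queues, ties being broken uniformly. If $D_v<d-1$ we call $v$ \emph{low}, and the task stays at $v$. Let $X_v(t)$ be the queue length at $v$, and let $q^N_k(t)=\av{\one\{X_v(t)\ge k\}}$. The process $\q^N$ takes values in the space $S$ of summable decreasing sequences with $q_0=1$, which carries the norm $\|\cdot\|_1$.

The $X_v(0)$ are i.i.d.\ with $\Pp(X_v(0)\ge k)=q_k(0)$, for a fixed $\q(0)\in S$. Let $\q(\cdot)$ be the solution of
\begin{equation}\label{eq:ode}
\dot q_k=\lambda(q_{k-1}^d-q_k^d)-(q_k-q_{k+1}),\qquad k\ge1,
\end{equation}
from this initial value. For $\lambda<1$ the fixed point is $q_k^*=\lambda^{(d^k-1)/(d-1)}$. Define
\begin{equation}\label{eq:Delta}
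\Delta=\Delta(G)=\frac1N\sum_{v}\Big[\frac1{1+D_v}+\psi(\rho_v-1)\Big].
\end{equation}

\subsection{Scaling limits for deterministic graph sequences}

Let $G_N$ be a graph on $[N]$ for each $N$.

\begin{condition}[Regularity on average]\label{cond}
$\Delta(G_N)\to0$. Equivalently, the degree of a uniformly chosen vertex tends to infinity in probability, and $\av{|\rho_v-1|}\to0$.
\end{condition}

\begin{theorem}[Characterization of the fluid limit]\label{th:iff}
Fix any $\lambda>0$, $\q(0)\in S$ and $T\in(0,\infty)$. Then $\q^N$ converges weakly to $\q$ in $\mathbb D([0,T],S)$ if and only if Condition~\ref{cond} holds. If $\lambda<1$, Condition~\ref{cond} is also equivalent to $\sup_{t\ge0}\E\|\q^N(t)-\q(t)\|_1\to0$.
\end{theorem}

The quantitative version covers two cases:
\begin{itemize}
\item[(F)] $0<T<\infty$, with no further assumption;
\item[(U)] $T=\infty$, $\lambda<1$, and $X_1(0)$ has a finite exponential moment.
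\end{itemize}

\begin{theorem}[Exact order of the error]\label{th:rate}
The following hold for every graph $G$.
\begin{enumerate}[\normalfont(i)]
\item In both cases, $\sup_{t<T}\|\E\q^N(t)-\q(t)\|_1\asymp\Delta$.
\item In case {\normalfont(U)}, $\sup_{t\ge0}\big(\E\|\q^N(t)-\q(t)\|_1^2\big)^{1/2}\asymp\Delta+N^{-1/2}$.
\item In case {\normalfont(F)}, the queues can be coupled with i.i.d.\ processes $Y_v$, satisfying $\Pp(Y_v(t)\ge k)=q_k(t)$, so that $\av{\E\sup_{t\le T}|X_v(t)-Y_v(t)|}\le C\sqrt\Delta$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition~\ref{cond} is strictly weaker than \eqref{eq:old}; for instance, it allows $o(N)$ isolated vertices. Large degrees alone do not suffice, since it fails for complete bipartite graphs with sides $N/3$ and $2N/3$. Every $D$-regular graph with $D\ge1$ has $\Delta=1/(1+D)$, whatever its geometry. The proofs of Theorems~\ref{th:iff}--\ref{th:stat} also apply to directed graphs, with $D_v$ the out-degree and $\rho_v=\sum_{u\to v}1/D_u$.
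\end{remark}

\subsection{Scaling limits in steady state}

For $\lambda<1$ the process $X$ has a unique stationary law on every graph (see Section~\ref{sec:upper}). Let $\q^N(\infty)$ denote the occupancy under this law.

\begin{theorem}[Stationary occupancy]\label{th:stat}
Let $\lambda<1$.
\begin{enumerate}[\normalfont(i)]
\item For every graph,
\[
\|\E\q^N(\infty)-\q^*\|_1\le C\Delta,\qquad
\big(\E\|\q^N(\infty)-\q^*\|_1^2\big)^{1/2}\le C(\Delta+N^{-1/2}).
\]
\item $\q^N(\infty)$ converges weakly to $\q^*$ if and only if Condition~\ref{cond} holds. In fact, Condition~\ref{cond} already follows if $\E q^N_k(\infty)\to q_k^*$ for each $k$.
\item If $G$ is vertex-transitive of degree $D$, then $\E q^N_k(\infty)\ge q^*_k$ for all $k$. Moreover, the mean queue length exceeds $\sum_{k\ge1}q_k^*$ by an amount $\asymp1/(1+D)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:RM}
In the model of~\cite{RM2}, a task picks a uniform dispatcher and samples $d$ of its servers with replacement; we break ties uniformly among the $d$ samples. Let $\lambda r_v$ be the load of server $v$ under random routing, so that $\phi=\max_v|r_v-1|$. The hypothesis of~\cite{RM2} is $\lambda\max_vr_v\le\lambda_0<1$. Under this hypothesis, Theorem~\ref{th:stat}(i) holds with $\Delta$ replaced by $\gamma+\av{\psi(r_v-1)}\le\gamma+\phi^2$, and $C$ depends only on $d,\lambda,\lambda_0$. This is proved in Section~\ref{sec:stat}.
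\end{remark}

\subsection{Scaling limits for random graph sequences}

\begin{theorem}[Quenched limit]\label{th:ER}
Let $G_N$ be an Erd\H{o}s--R\'enyi graph with edge probability $p_N$. Then $\E\Delta(G_N)\asymp1/(1+Np_N)$. Condition~\ref{cond} holds almost surely if $Np_N\to\infty$, and fails almost surely otherwise.
\end{theorem}

The quenched theorem of~\cite{BMW} assumes $Np_N/\log N\to\infty$ and concerns bounded time intervals.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Give each task the list $I=(I_1,\dots,I_d)$ consisting of its vertex of arrival followed by the sampled neighbors. A task arriving at a low vertex $v$ gets the list $(v,\dots,v)$. Let $J$ be $I$ in uniformly random order. Then tasks arrive at total rate $\lambda N$ with i.i.d.\ lists, and each joins the first entry of $J$ that has a shortest queue. We write $\sP,\sE$ for the law of one list, $\sE_v[\,\cdot\,]=N\sE[\,\cdot\,;J_1=v]$, and $x_J=(x_{J_1},\dots,x_{J_d})$. Put
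\[
r_v=\sE_v1,\qquad \omega_{uv}=\sE_u\one\{J_2=v\}.
\]
The matrix $\omega$ is symmetric with row sums $r_v$, and $\av r=1$. Let $\cG$ be the event that the entries of the list are distinct and all have $r\le2$. Define
\begin{gather*}
\tr_v=\sE_v\one_\cG\le2,\qquad \tw_{uv}=\sE_u[\one_\cG\one\{J_2=v\}],\qquad h_v=r_v-\tr_v,\\
\sigma_v^2=(\tr_v-1)^2+\sum_u\tw_{uv}^2,\qquad \delta=\av{h+\sigma^2}.
\end{gather*}
Note that $\av h=\sP(\cG^c)$.

In state $x$, tasks join $v$ at rate $\beta_v(x)=d\lambda\,\sE_vb(x_J)$, where
\begin{equation}\label{eq:b}
b(y)=\int_0^1\prod_{m=2}^d\big(s\one\{y_m\ge y_1\}+(1-s)\one\{y_m>y_1\}\big)\,ds
\end{equation}
is the probability that the first of $d$ queues of lengths $y$ is chosen. The rate $\beta_v(x)$ is increasing in $x_u$ for $u\ne v$. Let $\cL$ be the generator of $X$. Suppressing time, put $p_v(k)=\Pp(X_v\ge k)$, $\bar q_k=\av{p_v(k)}$ and $A_k=\sE\,\Pp(\min X_J\ge k)$. Then
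\begin{equation}\label{eq:mean}
\dot{\bar q}_k=\lambda(A_{k-1}-A_k)-(\bar q_k-\bar q_{k+1}).
\end{equation}

\begin{lemma}\label{lem:graph}
Let $\ell$ be the fraction of low vertices. Then
\[
\Delta\asymp\delta\asymp\ell+\av{\psi(r-1)}+\frac1N\sum_{u,v}\tw_{uv}^2 .
\]
Moreover, for each $M$,
\begin{equation}\label{eq:schur}
\sum_{u\ne v:\ r_u,r_v\le M}\omega_{uv}^2\le C_M\sum_v\frac1{1+D_v}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho'_v$ be the part of $\rho_v$ that comes from neighbors which are not low. Then
\[
r_v=\tfrac1d+\tfrac{d-1}d\big(\rho_v'+\one\{v\text{ low}\}\big),\qquad \av{\rho-\rho'}\le\ell .
\]
Hence $\ell+\av{\psi(r-1)}\asymp\ell+\av{\psi(\rho-1)}$. Since $r\one\{r>2\}\le2\psi(r-1)$, we have $\ell\le\av h\le\ell+2d\av{\psi(r-1)}$. Together with $(\tr-1)^2=\psi(\tr-1)$, this gives the second comparison.

Let $Q_{iv}=1/D_i$ if $i\sim v$, $i$ is not low and $r_v\le M$, and let $Q_{iv}=0$ otherwise. On the pairs in \eqref{eq:schur}, $\omega\le Q+Q^\top+2Q^\top Q$ entrywise. The row sums of $Q$ are at most $1$ and its column sums are at most $2M$, so its operator norm is at most $\sqrt{2M}$. Also $\sum Q_{iv}^2\le2\sum_i1/(1+D_i)$. This proves \eqref{eq:schur}, and taking $M=2$ gives $\delta\le C\Delta$.

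Finally, let $g_u=\sP(\cG\mid I_1=u)$. We have $\tw_{uv}\ge d^{-2}\sP(\cG,I_2=v\mid I_1=u)$, so the Cauchy--Schwarz inequality gives
\[
d^4\sum_v\tw_{uv}^2\ge\frac{g_u^2}{1+D_u}\ge\frac1{1+D_u}-2(1-g_u).
\]
As $\av{1-g}=\av h$, we get $\av{1/(1+D)}\le C\delta$, and so $\Delta\le C\delta$.
\end{proof}

The process is a function of its \emph{input}: the initial state, the arrivals marked by $J$, and a unit-rate service clock at each vertex. We increase the input by adding an initial task, adding an arrival, or deleting a ring of a clock. The monotonicity in the next lemma is well known~\cite{LM1,RM2}.

\begin{lemma}\label{lem:fkg}
Each of these three operations either leaves $X(t)$ unchanged or raises one coordinate by one. Square-integrable increasing functions of the input are nonnegatively correlated. In particular $X(t)$ is \emph{associated}: increasing functions of it are nonnegatively correlated.
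\end{lemma}

\begin{proof}
Let $x\le x'$. If a task joins $v$ in state $x$ and $x_v=x'_v$, then it also joins $v$ in state $x'$. So arrivals preserve the order, and so do rings. Neither increases $\sum_v(x'_v-x_v)$. This proves the first claim. By the Harris--FKG inequality, increasing square-integrable functions of a Poisson process are nonnegatively correlated~\cite[Theorem 20.4]{LP}. The same holds for functions of one real variable, and the property survives reversing the order and forming independent products.
\end{proof}

\begin{lemma}\label{lem:cov}
Fix $k\ge1$, and put $f_u=\one\{x_u\ge k\}$ and $\Lambda_u=1+2d\lambda r_u$. The function $\cL f_u+\Lambda_uf_u-\one\{x_u>k\}$ is increasing. If $X$ is associated and $u\ne v$, then
\begin{equation}\label{eq:cov}
\Cov(\cL f_u,f_v)+\Lambda_u\Cov(f_u,f_v)\ge\frac\lambda d\,p_v(k)\,\sE_u\big[\one\{J_2=v\}\Pp(X_u=X_v=\min X_J=k-1)\big].
\end{equation}
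\end{lemma}

\begin{proof}
The function equals $d\lambda\sE_u\varphi(x_J)$, where $\varphi(y)=b(y)\one\{y_1=k-1\}+2\cdot\one\{y_1\ge k\}$ is increasing. Let
\[
\varphi_0(y)=\one\{y_1\ge k\}+\one\{y_1=\min y=k-1,\ y_2\ge k\}.
\]
When $y_1=\min y$, $b(y)$ is the reciprocal of the number of minimal entries. As $\frac1{n-1}-\frac1n\ge d^{-2}$ for $2\le n\le d$, the function $\varphi-d^{-2}\varphi_0$ is also increasing. So the left side of \eqref{eq:cov} is at least $\frac\lambda d\sE_u[\one\{J_2=v\}\Cov(\varphi_0(X_J),f_v)]$.

For $J_1=u$ and $J_2=v$, consider the increasing event $F=\{X_u\ge k\}\cup\{\min X_J\ge k-1\}$. We have $\varphi_0f_v=\one_Ff_v$, so $\Cov(\varphi_0,f_v)\ge p_v(k)\E[\one_F-\varphi_0]$. Finally, $\one_F-\varphi_0$ is the indicator of the event in \eqref{eq:cov}.
\end{proof}

\subsection{Proofs of the upper bounds}\label{sec:upper}

The plan is to show that the mean square deviation of a neighborhood from $\q(t)$ is $O(\delta)$, and then that the error in closing \eqref{eq:mean} is quadratic in this deviation. In this subsection the law of $I$ is \emph{arbitrary} and all bounds are in terms of $\delta$. Constants may also depend on a number $\lambda_0\ge\lambda N\max_v\sP(I_1=v)$, which in case (U) must be less than one. On a graph we take $\lambda_0=\lambda$.

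\paragraph{Comparison processes.}
The mean-field arrival rate to a queue of length $k$ is
\[
B(k,\q)=d\lambda\int_0^1(sq_k+(1-s)q_{k+1})^{d-1}ds .
\]
It decreases in $k$ and satisfies $(q_k-q_{k+1})B(k,\q)=\lambda(q_k^d-q_{k+1}^d)$. For $\mathbf l=(l_2,\dots,l_d)\in\mathbb N_0^{d-1}$ put
\[
\Theta_v(\mathbf l,x)=\sE_v\Big[\one_\cG\prod_{m=2}^d\one\{x_{J_m}\ge l_m\}\Big],\qquad
Z_v(x,\q)=\sup_{\mathbf l}\big|\Theta_v(\mathbf l,x)-q_{l_2}\cdots q_{l_d}\big| .
\]
Then $|\tr_v-1|\le Z_v\le2$, and \eqref{eq:b} gives
\begin{equation}\label{eq:betaB}
|\beta_v(x)-B(x_v,\q)|\le d\lambda\,(Z_v(x,\q)+h_v).
\end{equation}

As in~\cite{BMW}, we can realize $X$ from a service clock and a unit Poisson random measure on $[0,\infty)^2$ at each vertex. A point $(t,y)$ at $v$ brings a task if $y\le\beta_v(X(t-))$. For $|a|\le a_0$, let $Y^a_v$ start at $X_v(0)$ and use the same clock and the same random measure, with threshold $(B(Y_v^a,\q^a)+a)^+$. Here $\q^a(t)$ is the tail sequence of $Y^a_v(t)$. This McKean--Vlasov equation is well posed because $B$ is bounded and Lipschitz in $\q$. The families $(Y_v^a)_a$ are i.i.d.\ over $v$, and $\q^0=\q$.

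In case (F) put $\theta=a_0=1$. In case (U) choose $\theta>1$ with $\lambda_0\theta^3<1$ and $\E\theta^{3X_1(0)}<\infty$, and then $a_0>0$ with $(\lambda_0+a_0)\theta^2<1$. In that case, with $\vartheta=\theta^2$, summation by parts shows that $m(t)=\sum_{k\ge1}\vartheta^kq^a_k(t)$ satisfies
\[
\dot m\le(\lambda_0+a_0)\vartheta-(\vartheta-1)(\vartheta^{-1}-\lambda_0-a_0)\,m .
\]
So in both cases $K=\sup_{a,\,t<T}\E\theta^{2Y^a_v(t)}$ is finite, as is $\sup_{a,\,t<T}\E Y^a_v(t)$.

The same differential inequality holds with $\bar q_k$ in place of $q_k^a$, by \eqref{eq:mean} and $\lambda A_k\le\lambda_0\bar q_k$. Since every state leads to the empty state, $X$ has a unique stationary law when $\lambda_0<1$. This law has an exponential moment, and it is the total variation limit from any initial law. In particular it is associated.

\paragraph{Weights.}
Let $L=2K+1$ and $\bar c_k=\lambda_0(1+d^2L\theta^{-k})$. Put $w_1'=1$. For $k\ge1$ put $w'_{k+1}=0$ in case (F), and $w'_{k+1}=\lambda_0\theta w'_k/\bar c_k$ in case (U). Define
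\[
w_k=\sum_{j=1}^kw'_j,\qquad W(x)=\sum_{k=1}^xw_k,\qquad \|y\|_w=\sum_{k\ge1}w_k|y_k| .
\]
In case (U), $w_k'\asymp\theta^k$, because $\prod_k(1+d^2L\theta^{-k})$ converges. Thus in both cases
\begin{equation}\label{eq:w}
1\le w_k\asymp\theta^k,\qquad \bar c_kw'_{k+1}-w'_k\le-\kappa w_k\qquad(k\ge1),
\end{equation}
with $\kappa=0$ in case (F) and $\kappa>0$ in case (U). In both cases $\int_0^Te^{-\kappa s}ds<\infty$.

\begin{lemma}\label{lem:lin}
Let $y_0=0$, and for $k\ge1$ let
\[
\dot y_k=c_{k-1}y_{k-1}-(1+c_k+c_k')y_k+y_{k+1}+f_k,
\]
where $0\le c_k(t)\le\bar c_k$ and the $c'_k(t)\ge0$ are bounded. Then
\[
\|y(t)\|_w\le e^{-\kappa t}\|y(0)\|_w+\int_0^te^{-\kappa(t-s)}\|f(s)\|_w\,ds .
\]
\end{lemma}

\begin{proof}
Differentiate $\sum_kw_k|y_k|$. The coefficient of $|y_k|$ is at most $c_kw'_{k+1}-w_k'\le-\kappa w_k$.
\end{proof}

The lemma applies whenever $0\le c_k\le\lambda(1+(d-1)q_k)$, because $q_k\le K\theta^{-k}$. Taking $y=\q^a-\q$, $c_k=\lambda\sum_{j=0}^{d-1}(q_k^a)^jq_k^{d-1-j}$ and $|f_k|\le|a|(q_{k-1}^a-q_k^a)$ gives
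\begin{equation}\label{eq:qa}
\|\q^a(t)-\q(t)\|_w\le C|a| .
\end{equation}
The following estimate is the heart of the argument. We prove it at the end of the subsection.

\begin{lemma}\label{lem:key}
Write $Z_v=Z_v(X(t),\q(t))$. For all $t<T$ and all deterministic $\chi\in[0,1]^N$,
\[
\av{\E[\theta^{X_v}Z_v^2]}\le C\delta,\qquad \av{\chi_v\E W(X_v+1)}\le C(\av\chi+\delta).
\]
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:rate}(i)]
Put $E_k=A_k-q_k^d-dq_k^{d-1}(\bar q_k-q_k)$, so that $E_0=0$. By \eqref{eq:mean}, $y=\bar\q-\q$ satisfies the equation of Lemma~\ref{lem:lin} with $c_k=d\lambda q_k^{d-1}$, $c_k'=0$ and $f_k=\lambda(E_{k-1}-E_k)$. So it is enough to prove $\|E(t)\|_w\le C\delta$. This yields
\begin{equation}\label{eq:bias}
\sup_{t<T}\sum_{k\ge1}\theta^k|\bar q_k(t)-q_k(t)|\le C\delta .
\end{equation}

Let $\xi_v^k=\one\{X_v(t)\ge k\}-q_k(t)$ and $M_n^k=\sE[\one_\cG\E\prod_{m\le n}\xi^k_{J_m}]$. Expanding $\prod_m(q_k+\xi^k_{J_m})$ on $\cG$ gives
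\begin{align}
|E_k|\le{}&\sE[\one_{\cG^c}\,p_{I_1}(k)]+q_k\av h+d\av{\one\{r_v>2\}(p_v(k)+q_k)}\notag\\
&+d\av{\one\{r_v\le2\}\,|\tr_v-1|\,|\E\xi_v^k|}+2^d\sum_{n=2}^d|M_n^k| .\label{eq:Ek}
\end{align}
The first line has $\|\cdot\|_w$-norm at most $C\delta$, by the second bound in Lemma~\ref{lem:key}. Here we use that $N\sP(\cG^c,I_1=v)$ is bounded with average $\av h$, and that $\av{\one\{r>2\}}\le\av h$.

For the second line, consider the birth--death chain with birth rates $B(\cdot,\q(s))$ and death rate one. Let $g^k_s(x)+q_k(t)$ be the probability that it is at least $k$ at time $t$, when started from $x$ at time $s$. Let $U_s(l,k)=g_s^k(l)-g_s^k(l-1)\ge0$. As a function of $(t,k)$, $U_s(l,k)$ solves the equation of Lemma~\ref{lem:lin} with $c_k=B(k,\q)$, $c'_k=B(k-1,\q)-B(k,\q)$ and $f=0$. Hence
\begin{equation}\label{eq:U}
\sum_kw_kU_s(l,k)\le e^{-\kappa(t-s)}w_l .
\end{equation}
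The variables $g^k_0(X_v(0))$ are independent and centered, and no two queues jump together. Dynkin's formula and the backward equation for $g^k$ therefore give, for distinct $v_1,\dots,v_n$,
\begin{equation}\label{eq:duh}
\E\prod_{m=1}^n\xi^k_{v_m}=\sum_{m=1}^n\int_0^t\E\Big[\big(\beta_{v_m}(X)-B(X_{v_m},\q)\big)\,U_s(X_{v_m}+1,k)\prod_{j\ne m}g_s^k(X_{v_j})\Big]ds,
\end{equation}
where $X$ and $\q$ are evaluated at time $s$.

We can write $g_s^k=\sum_{l\ge0}\nu_l\one\{\cdot\ge l\}$, with $\sum_l|\nu_l|\le2$ and $\sum_l\nu_lq_l(s)=0$. It follows that, for $n\ge2$,
\[
\Big|\sE_v\Big[\one_\cG\prod_{m=2}^ng_s^k(x_{J_m})\Big]\Big|\le2^dZ_v(x,\q(s))\,\one\{r_v\le2\}.
\]
Average \eqref{eq:duh} over the lists in $\cG$, and use \eqref{eq:betaB} and \eqref{eq:U}. This gives
\[
\|M_n\|_w\le C\int_0^te^{-\kappa(t-s)}\av{\one\{r_v\le2\}\,\E[\theta^{X_v}(Z_v+h_v)Z_v]}\,ds .
\]
The remaining term of \eqref{eq:Ek} obeys the same bound, by \eqref{eq:duh} with $n=1$ and $|\tr_v-1|\le Z_v$. Since $Z_v\le2$, and $h_v\le2$ when $r_v\le2$, Lemma~\ref{lem:key} bounds the integral by $C\delta$.
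\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:rate}(ii)]
Fix $t$. Let $H$ be the number of initial tasks, plus the number of arrivals in $[0,t]$, minus the number of rings in $[0,t]$. Let $\Pp_s$ have density proportional to $e^{sH}$. Under $\Pp_s$ the arrival rate is $\lambda e^s$, the service rate is $e^{-s}$, and the initial queues are i.i.d.\ with an exponentially tilted law.

After a time change, \eqref{eq:bias} applies under $\Pp_s$, uniformly for $|s|\le s_0$ if $s_0$ is small. By Lemma~\ref{lem:lin}, the corresponding ODE solution is within $C|s|$ of $\q$ in $\|\cdot\|_w$. Thus
\[
|\E_sq_k^N(t)-q_k(t)|\le C\theta^{-k}(\delta+|s|).
\]

Let $F=Nq_k^N(t)$ or $F=N\sum_{j>k}q^N_j(t)$. By Lemma~\ref{lem:fkg}, both $F$ and $H-F$ are increasing functions of the input. Hence
\[
\frac d{ds}\log\E e^{sF}=\frac{\E_s[Fe^{-s(H-F)}]}{\E_s[e^{-s(H-F)}]}
\]
is at most $\E_sF$ for $s\ge0$, and at least $\E_sF$ for $s\le0$. For either sign, $\log\E e^{sF}\le\int_0^s\E_{s'}F\,ds'$. In particular,
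\[
\E\exp\{sN(q_k^N(t)-q_k(t))\}\le\exp\{CN\theta^{-k}(|s|\delta+s^2)\}.
\]
If $\theta^k\le N$, take $s=\pm s_0(\theta^k/N)^{1/2}$. It follows that the $L^2$ norm of $q_k^N(t)-q_k(t)$ is at most $C(\theta^{-k}\delta+\theta^{-k/2}N^{-1/2})$.

For the largest $k\ge0$ with $\theta^k\le N$, the second choice of $F$ gives $\E e^{s_0F}\le C$. So $\sum_{j>k}(q_j^N(t)+q_j(t))$ has $L^2$ norm at most $C/N$. Minkowski's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}(iii)]
Take $Y=Y^0$. Rings do not increase $|X_v-Y_v|$. By \eqref{eq:betaB}, arrivals increase it at rate at most
\begin{equation}\label{eq:rate}
|\beta_v(X)-B(Y_v,\q)|\le d\lambda\,(Z_v+h_v+\one\{X_v\ne Y_v\}).
\end{equation}
Lemma~\ref{lem:key} gives $\av{\E Z_v+h_v}\le C\sqrt\delta$, and Gronwall's lemma gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For $a\in(0,a_0]$ put $\varepsilon(a)=\delta+\av{\min\{\sigma_v,\sigma_v^3/a^2\}}$. Then
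\begin{equation}\label{eq:eps}
\varepsilon(a_0)\le C\delta,\qquad\int_0^{a_0}\varepsilon(a)\,da\le C\delta .
\end{equation}

\emph{Step 1: independent queues.} Let $Y=Y^{\pm a}$ and $Z^\pm_v=Z_v(Y,\q^{\pm a})$, which is independent of $(Y_v^{a'})_{a'}$. Write $q_{\mathbf l}=\prod_mq^{\pm a}_{l_m}$. The mean of $\Theta_v(\mathbf l,Y)$ is $\tr_vq_{\mathbf l}$. Two lists contribute to its variance only if they share a vertex other than $v$, so the variance is at most $d^2q_{\mathbf l}\sum_u\tw_{uv}^2$. Summing over $\mathbf l$ gives
\[
\E(Z^\pm_v)^2\le C\sigma_v^2(1+\E Y_v)^{d-1}\le C\sigma_v^2 .
\]
Changing $Y_u$ changes $Z_v^\pm$ by at most $d\tw_{uv}$. McDiarmid's inequality~\cite{McD} then gives $\Pp(Z_v^\pm>\E Z_v^\pm+y)\le\exp(-2y^2/(d\sigma_v)^2)$, and so $\E(Z_v^\pm)^3\le C\sigma_v^3$. For each fixed $C_0$ we obtain
\begin{equation}\label{eq:Zpm}
\av{\E(C_0Z_v^\pm-a)^+}\le C\varepsilon(a).
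\end{equation}
Next, $\Xi_v=\sum_u\tw_{uv}\theta^{Y_u}$ has mean at most $L-1$ and variance at most $K\sigma_v^2$. Hence
\begin{equation}\label{eq:Xi}
\E[\Xi_v;\Xi_v>L]\le LK\sigma_v^2 .
\end{equation}

\emph{Step 2: one-sided discrepancies.} Put $V_v^+=(W(X_v)-W(Y_v^a))^+$ and $V_v^-=(W(Y^{-a}_v)-W(X_v))^+$. We claim that
\begin{equation}\label{eq:V}
\av{\E V_v^\pm(t)}\le C\varepsilon(a),\qquad t<T .
\end{equation}
For the plus sign let $Y=Y^a$ and $(x,x')=(Y,X\vee Y)$. For the minus sign let $Y=Y^{-a}$ and $(x,x')=(X\wedge Y,Y)$. With $n_v(k)=\one\{x'_v\ge k>x_v\}$, we have
\[
V_v^\pm=W(x_v')-W(x_v)=\sum_kw_kn_v(k).
\]
Rings contribute $-\sum_kw'_kn_v(k)$ to the drift of $V^\pm_v$. Arrivals contribute at most
\begin{equation}\label{eq:drift}
\beta_v(x')w_{x_v'+1}-\beta_v(x)w_{x_v+1}+R_v,\qquad R_v=w_{Y_v+1}\big(d\lambda(Z_v^\pm+h_v)-a\big)^+ .
\end{equation}

To check this for the plus sign, let $\hat B$ be the birth rate of $Y_v$. The contribution is
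\[
\beta_v(X)w_{X_v+1}-\hat Bw_{Y_v+1},\qquad(\beta_v(X)-\hat B)^+w_{Y_v+1},\qquad0,
\]
when $X_v>Y_v$, $X_v=Y_v$ and $X_v<Y_v$, respectively. Now $\beta_v(x')\ge\beta_v(X)$ if $X_v\ge Y_v$, and $\beta_v(x')\ge\beta_v(Y)$ if $X_v\le Y_v$. Also $(\beta_v(Y)-\hat B)^+w_{Y_v+1}\le R_v$ by \eqref{eq:betaB}. The minus sign is symmetric, using $(\hat B-\beta_v(Y))^+w_{Y_v+1}\le R_v$. By \eqref{eq:Zpm} and independence, $\av{\E R_v}\le C\varepsilon(a)$.

Since $\sum_v\beta_v(x)w_{x_v+1}=\lambda N\sE w_{\min x_I+1}$, the first two terms in \eqref{eq:drift} sum over $v$ to
\[
\lambda N\sum_{k\ge1}w'_{k+1}\,\sP(\min x'_I\ge k>\min x_I).
\]
On the event shown, either $n_{I_1}(k)=1$, or else $Y_{I_1}\ge k$ and $n_{I_m}(k)=1$ for some $m\ge2$. The first alternative contributes at most $\lambda_0\sum_{v,k}w'_{k+1}n_v(k)$. On $\cG^c$, the second contributes at most $\lambda N\sE[\one_{\cG^c}w_{Y_{I_1}+1}]$, which has mean at most $CN\delta$. On $\cG$ it contributes at most
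\[
\lambda d^2\sum_{v,k}w'_{k+1}n_v(k)\sum_u\tw_{uv}\one\{Y_u\ge k\}.
\]
If $\Xi_v\le L$, the sum over $u$ is at most $L\theta^{-k}$. If $\Xi_v>L$, we bound the whole contribution of $v$ by $C\Xi_v$ and use \eqref{eq:Xi}. Altogether,
\[
\frac d{dt}\av{\E V_v^\pm}\le\sum_k(\bar c_kw'_{k+1}-w'_k)\av{\E n_v(k)}+C\varepsilon(a)\le-\kappa\av{\E V_v^\pm}+C\varepsilon(a).
\]
As $V^\pm(0)=0$, this proves \eqref{eq:V}. The second assertion of the lemma follows by taking $a=a_0$, because $W(X_v+1)\le C(1+W(Y_v^{a_0})+V_v^+)$.

\emph{Step 3: integration over $a$.} The function $\Theta_v(\mathbf l,\cdot)$ is increasing. Comparing $X$ with $Y^a$ and $Y^{-a}$, and using \eqref{eq:qa}, we find a constant $C_1$ such that
\[
(Z_v-C_1a)^+\le(Z_v^+-a)^++(Z_v^--a)^++d\sum_u\tw_{uv}\one\{V_u^++V_u^->0\}.
\]
Also $\theta^{X_v}\le\theta^{Y^a_v}+CV_v^+$ and $Z_v\le2$. With $\Xi$ formed from $Y^a$, the symmetry of $\tw$ gives
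\[
\sum_v\theta^{Y_v^a}\sum_u\tw_{uv}\one\{V_u^++V_u^->0\}\le\sum_u\big[L(V_u^++V_u^-)+\Xi_u\one\{\Xi_u>L\}\big].
\]
Hence \eqref{eq:Zpm}, \eqref{eq:Xi} and \eqref{eq:V} yield
\[
\av{\E[\theta^{X_v}(Z_v-C_1a)^+]}\le C\varepsilon(a).
\]
Integrate over $a$, and use \eqref{eq:eps} together with $\int_0^{a_0}(z-C_1a)^+da\ge cz^2$ for $z\in[0,2]$.
\end{proof}

\subsection{Proofs of the lower bounds and of the characterization}

We return to graphs, where $r_v\ge1/d$. The idea is that unequal sampling rates and correlations between neighbors both increase $A_k$ at small times, so they cannot cancel. Let $k-1$ be the smallest atom of the initial law. The next lemma is proved at the end of the subsection.

\begin{lemma}\label{lem:low}
There is $t_0>0$, not depending on the graph, such that $E_k(t)\ge c\,t^d\delta$ for $0<t\le t_0$.
\end{lemma}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:rate}]
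With $y=\bar\q-\q$, equation \eqref{eq:mean} gives
\[
\frac d{dt}\sum_{j>k}y_j=\lambda E_k+d\lambda q_k^{d-1}y_k-y_{k+1}.
\]
Integrating over $[0,\min\{t_0,T/2\}]$ and using Lemma~\ref{lem:low}, we get $\delta\le C\sup_{t<T}\|y(t)\|_1$. This proves (i).

In (ii), only the term $N^{-1/2}$ remains, and we may assume that $\Delta$ is small. At time $1$ we have $0<q_1<1$, and $\av{|p_v(1)-q_1|}\le C\sqrt\Delta$ by (iii). Association then gives $\Var q_1^N\ge N^{-1}\av{p_v(1)(1-p_v(1))}\ge c/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iff}]
Assume Condition~\ref{cond}. By Theorem~\ref{th:rate}(iii), $\q^N$ is uniformly close on $[0,T]$ to the occupancy of the i.i.d.\ processes $Y_v$. That occupancy converges to $\q$ uniformly, in probability. Indeed, each $\one\{Y_v(t)\ge k\}$ is a difference of two increasing processes with finite continuous means, and $\E\sup_{t\le T}Y_v(t)<\infty$ controls the large $k$.

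Conversely, weak convergence to the continuous path $\q$ means uniform convergence in probability. The variables $\sup_{t\le T}\|\q^N(t)\|_1$ are bounded by averages of i.i.d.\ integrable variables, so they are uniformly integrable. Thus $\sup_{t\le T}\|\bar\q-\q\|_1\to0$, and Theorem~\ref{th:rate}(i) gives $\Delta(G_N)\to0$. The same lower bound gives necessity in the last assertion.

For sufficiency in the last assertion, truncate the initial queues at level $m$. At every time, this changes $\q^N$ (in mean) and $\q$ by at most $\sum_{j>m}q_j(0)$ in $\|\cdot\|_1$. This follows from Lemma~\ref{lem:fkg}, and from Lemma~\ref{lem:lin} with $w\equiv1$. Apply Theorem~\ref{th:rate}(ii) and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
Throughout, $t$ is small and $o(1)$ refers to $t\to0$, uniformly in the graph. Write $q=q_k(t)$, $p_v=p_v(k)$ and $x_v=p_v/q$. Put
\[
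\pi=1-q_k(0)>0,\qquad\alpha=\lambda(1-q_k(0)^d),\qquad\tau=\min\{1,\alpha t/q\}.
\]
By \eqref{eq:ode}, $q\asymp q_k(0)+t$ and $\alpha t/q=(1+o(1))\tau$.

Let $\Gamma_{uv}=\Pp(X_u\ge k,X_v\ge k)/(p_up_v)\ge1$. By association, $\Pp(\min X_J\ge k)\ge\Gamma_{J_1J_2}\prod_mp_{J_m}$. From $\log z\le z-1$ and Jensen's inequality,
\begin{equation}\label{eq:jensen}
\frac{E_k}{q^d}\ge\log\frac{A_k}{q^d}-d\av{x-1}\ge d\av{\Phi(r_v,x_v)}+\frac1N\sum_{u,v}\omega_{uv}\log\Gamma_{uv},
\end{equation}
where $\Phi(r,x)=r\log x-x+1$. We show that the right side is at least $c\tau\delta$. This suffices, because $q^d\tau\ge ct^d$.

\emph{Step 1: crude bounds.} We have
\begin{equation}\label{eq:crude}
e^{-t}q_k(0)+\pi e^{-dt}(1-e^{-\lambda r_vt})\le p_v\le q_k(0)+d\lambda r_vt .
\end{equation}
For the second term on the left, suppose that $X_v(0)=k-1$, that a list with $J_1=v$ arrives in $[0,t]$, and that no member of the first such list has a ring in $[0,t]$. All queues start at $k-1$ or higher, so then $X_v(t)\ge k$. From \eqref{eq:crude},
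\[
x_v\ge c,\qquad\tau\,(c\min\{r_v,1/t\}-C)\le x_v-1\le C\tau r_v .
\]
We also have $\log(1+\tau z)\ge\tau\log(1+z)$ for $z\ge0$. Hence for each $K'$ there is $M(K')\ge2$ such that
\begin{equation}\label{eq:hub}
\Phi(r_v,x_v)\ge K'\tau r_v\qquad\text{if }r_v>M(K')\text{ and }t\le1/M(K').
\end{equation}
Fix $M=M(1)$. From now on constants may depend on $M$.

\emph{Step 2: correlations.} Let $u\ne v$ with $r_u,r_v\le2$. The probability in \eqref{eq:cov} is at least $\pi^2e^{-(d+4d\lambda)t}$. To see this, let $u$ and $v$ start at $k-1$, and forbid both rings at members of $J$ and lists that contain $u$ or $v$. Therefore
\[
\frac d{dt}\Cov(f_u,f_v)=\Cov(\cL f_u,f_v)+\Cov(f_u,\cL f_v)\ge-C\Cov(f_u,f_v)+c\,\omega_{uv}p_v .
\]
Since $p_u\asymp p_v\asymp q_k(0)+t$, integration gives $\log\Gamma_{uv}\ge c\tau\omega_{uv}$. So the off-diagonal terms in \eqref{eq:jensen} contribute at least $c\tau N^{-1}\sum\tw_{uv}^2$.

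If $v$ is low and $r_v\le M$, then $\omega_{vv}=1$ and $\Gamma_{vv}=1/p_v$. Moreover
\begin{equation}\label{eq:diag}
\tau^{-1}\log\Gamma_{vv}\to\infty\qquad\text{uniformly as }t\to0 .
\end{equation}
Indeed, either $q_k(0)=0$ and $p_v\to0$, or else $\tau\to0$ and $p_v\to q_k(0)<1$.

\emph{Step 3: vertices with $r_v\le M$.} Write $x_v=1+\tau(r_v-1+\eta_v)$. By Step~1, $|\eta_v|\le C$. Concavity in $x$ gives
\[
\Phi(r,1+\tau(r-1))\ge\tau\Phi(r,r)\ge c\tau(r-1)^2\qquad\text{for }r\in[1/d,M].
\]
Since $\partial_x\Phi=(r-x)/x$, it follows that
\begin{equation}\label{eq:Phi}
\Phi(r_v,x_v)\ge c\tau(r_v-1)^2-C\tau\eta_v^2 .
\end{equation}
For low $v$, the negative term is absorbed by \eqref{eq:diag}.

Suppose that $v$ is not low. Let $Y=Y^0$, and let $z_u$ be the probability that $X_u$ and $Y_u$ differ at some time in $[0,t]$. Use \eqref{eq:duh} with $n=1$. Replacing $X$ by $Y$ changes the integrand by at most $C(z_v+\sum_u\omega_{uv}z_u)$. Every list containing $v$ has distinct entries, so $\E[\beta_v(Y)\mid Y_v]=r_vB(Y_v,\q)$. Also $U_s(l,k)=\one\{l=k\}+O(t)$. Thus the new integrand equals $(r_v-1)(\alpha+O(t))$, and
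\[
|\eta_v|\le o(1)|r_v-1|+C\Big(z_v+\sum_u\omega_{uv}z_u\Big).
\]
By \eqref{eq:rate}, $z_u\le d\lambda\int_0^t(\E Z_u+h_u)\,ds$. For any $M'\ge M$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:key} now give
\begin{align*}
\av{\eta_v^2\,\one\{r_v\le M,\ v\text{ not low}\}}&\le o(1)\delta+C\av{rz^2}\\
&\le o(1)\delta+CM'^2t^2\delta+C\av{r\one\{r>M'\}},
\end{align*}
where $C$ does not depend on $M'$. Take $M'=\max\{M,M(K')\}$, with $K'$ so large that half of \eqref{eq:hub} absorbs the last term. The right side of \eqref{eq:jensen} is then at least
\[
c\tau\Big(\ell+\av{\psi(r-1)}+\frac1N\sum_{u,v}\tw_{uv}^2\Big)-o(1)\tau\delta .
\]
Lemma~\ref{lem:graph} completes the proof.
\end{proof}

\subsection{Proofs for the steady state}\label{sec:stat}

In this subsection $X$ has the stationary law. Balancing the flow across each level gives
\begin{equation}\label{eq:bal}
p_v(k)-p_v(k+1)=\E[\beta_v(X);X_v=k-1],\qquad\bar q_k=\lambda A_{k-1}\qquad(k\ge1).
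\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:stat}(i) and Remark~\ref{rem:RM}]
Apply the upper bounds of Section~\ref{sec:upper} with $\q(0)=\q^*$. Let $t\to\infty$ and use Fatou's lemma. This gives (i) with $\delta$ in place of $\Delta$, for any law of $I$ with $\lambda_0<1$. For graphs, Lemma~\ref{lem:graph} applies.

In the model of Remark~\ref{rem:RM}, $N\sP(I_1=v)=r_v$ and $\av h\le d^2\gamma+2d\av{\psi(r-1)}$. The matrix $\omega$ is positive semidefinite with trace $N\gamma$. Its restriction to $\{r\le2\}$ has norm at most $2$, so $\sum\tw_{uv}^2\le2N\gamma$. Hence $\delta\le C(\gamma+\av{\psi(r-1)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stat}(iii)]
If $D<d-1$, the queues are independent M/M/1 queues and the claim is clear. Otherwise $r_v=1$, $\tw=\omega$, and $p_v(k)=\bar q_k$ for all $v$. Association and \eqref{eq:bal} give $\bar q_{k+1}\ge\lambda\bar q_k^d$, so $\bar q_k\ge q_k^*$.

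Take $k=1$ in Lemma~\ref{lem:cov}. By stationarity, $\Cov(\cL f_u,f_v)+\Cov(f_u,\cL f_v)=0$ for $u\ne v$. By association, $\Pp(X_u=X_v=0)\ge(1-\lambda)^2$. So \eqref{eq:cov} gives $\Cov(f_u,f_v)\ge c\,\omega_{uv}$. Therefore
\[
\bar q_2=\lambda A_1\ge\lambda^{d+1}+\lambda^{d-1}\frac1N\sum_{u,v}\omega_{uv}\Cov(f_u,f_v)\ge q_2^*+c\delta .
\]
Here $\delta\asymp1/(1+D)$, and the upper bound follows from part (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stat}(ii)]
Sufficiency follows from (i). For necessity, assume that $\bar q_k\to q_k^*$ for each $k$. Then $A_k\to a_k:=(q_k^*)^d$ by \eqref{eq:bal}. All limits below are as $N\to\infty$. We first use the fast decay of $\q^*$ to rule out small degrees and heavily sampled vertices. We then show that sampled queues are asymptotically independent, and finally identify their laws.

\emph{Step 1: degrees diverge} (compare~\cite{GF}). Fix $D\ge1$ and a possible list $I$ whose first vertex has degree at most $D$. It arrives at rate at least $\lambda D^{1-d}$. Consider the last $dk$ events among its arrivals and the rings of its members. If all of them are arrivals, then $\min X_I\ge k$. So $A_k\ge c_D^k\av{\one\{D_v\le D\}}$ for some $c_D>0$. Since $a_k/c_D^k\to0$ as $k\to\infty$, we obtain $\av{1/(1+D_v)}\to0$.

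\emph{Step 2: $r$ is uniformly integrable.} Let $H=\{v:r_v>M\}$, so that $|H|\le N/M$. Let $g_v=\sP(I_2,\dots,I_d\in H\mid I_1=v)$, and let $\nu_v$ be the rate of tasks that arrive at $v$ and join $H$. Each server completes tasks at rate at most one, so $\av\nu\le1/M$.

By \eqref{eq:bal}, $p_v(k+1)$ is the rate of tasks that join $v$ when $X_v\ge k$. Therefore $p_v(k+1)\ge\lambda g_vp_v(k)-\nu_v$. Iterating and averaging gives
\[
\bar q_k\ge(\lambda\av g)^k-k/M .
\]
Since $(q_k^*)^{1/k}\to0$, it follows that $\lim_{M\to\infty}\limsup_N\av g=0$. By Step~1 and Jensen's inequality, $\av g\ge\sP(I_2\in H)^{d-1}-o(1)$. Also $\av{r\one_H}\le1/M+\sP(I_2\in H)$. Thus
\begin{equation}\label{eq:UI}
\lim_{M\to\infty}\limsup_N\av{r\one\{r>M\}}=0 .
\end{equation}

\emph{Step 3: asymptotic independence.} Let $\Sigma=\sum_vX_v$ and $Q=\sum_v\one\{X_v\ge1\}$. For $f=\one\{X_v\ge k\}$, put $c_v(k)=\Cov(\Sigma,f)\ge0$. The identities $\E\cL\Sigma=\E\cL\Sigma^2=0$ give
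\[
\sum_vc_v(1)=\Cov(\Sigma,Q)=\lambda N .
\]
As $\Sigma$ and $f$ never jump in opposite directions, $\E\cL(\Sigma f)=0$ gives
\[
\Cov(\Sigma,\cL f)\le-\Cov(f,\cL\Sigma)=\Cov(f,Q)\le c_v(k).
\]
The first assertion of Lemma~\ref{lem:cov} then yields $c_v(k+1)\le(1+\Lambda_v)c_v(k)$. Hence $\sum_{v\notin H}c_v(k)\le C_{M,k}N$.

For fixed $k,l\ge1$, the covariances $C_{uv}=\Cov(\one\{X_u\ge l\},\one\{X_v\ge k\})$ lie in $[0,1]$ and satisfy $\sum_uC_{uv}\le c_v(k)$. By the Cauchy--Schwarz inequality, \eqref{eq:schur} and Step~1,
\[
\frac1N\sum_{u,v}\omega_{uv}C_{uv}\le\ell+2\av{r\one_H}+C_{M,k}\av{1/(1+D)}^{1/2}=2\av{r\one_H}+o(1).
\]
By \eqref{eq:UI}, the left side tends to zero.

Increasing indicators $f_m$ of an associated vector satisfy
\[
0\le\E\prod_mf_m-\prod_m\E f_m\le\sum_{m<j}\Cov(f_m,f_j).
\]
This follows by induction, since a sum of such indicators minus their product is increasing. So at fixed levels we may treat the queues in $J$ as independent. Precisely, put $P(k)=\prod_mp_{J_m}(k)$ and
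\[
\gamma_m(k)=\big(p_{J_m}(k-1)-p_{J_m}(k)\big)\int_0^1\prod_{j\ne m}\big(sp_{J_j}(k-1)+(1-s)p_{J_j}(k)\big)\,ds .
\]
Then $\sum_m\gamma_m(k)=P(k-1)-P(k)$, and \eqref{eq:b} and \eqref{eq:bal} give
\begin{equation}\label{eq:ind}
\sE P(k)\to a_k,\qquad\av{|p_v(k)-p_v(k+1)-d\lambda\sE_v\gamma_1(k)|}\to0 .
\end{equation}

\emph{Step 4: a consequence of fair tie-breaking.} Put $y_v(k)=\log(p_v(k)/q_k^*)$ and $\zeta_k=\sum_my_{J_m}(k)=\log(P(k)/a_k)$. We claim that for every list and every $n$,
\begin{equation}\label{eq:fair}
\sum_{k=1}^n\sum_m\gamma_m(k)\,y_{J_m}(k)\le\frac1d\sum_{k=1}^n(P(k-1)-P(k))\,\zeta_k .
\end{equation}
The left side minus the right side equals
\[
\frac1d\sum_{m<j}\sum_{k=1}^n(\gamma_m(k)-\gamma_j(k))\,(y_{J_m}(k)-y_{J_j}(k)).
\]
Fix $m<j$, and write $u=J_m$, $v=J_j$ and $\eta_k=y_u(k)-y_v(k)$. Then
\[
\gamma_m(k)-\gamma_j(k)=G_k\,[\,p_u(k-1)p_v(k)-p_v(k-1)p_u(k)\,],
\]
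where $G_k\ge0$ is the integral of the product over the other $d-2$ entries. It decreases in $k$.

By the mean value theorem, the bracket equals $b_k(\eta_{k-1}-\eta_k)$, with $b_k$ lying between its two products. Thus $p_u(k)p_v(k)\le b_k\le p_u(k-1)p_v(k-1)$, and $b_k$ also decreases in $k$. Since $\eta_0=0$, summation by parts gives
\[
\sum_{k=1}^nG_kb_k(\eta_{k-1}-\eta_k)\eta_k\le\frac12\sum_{k=1}^nG_kb_k(\eta_{k-1}^2-\eta_k^2)\le0 .
\]
This proves \eqref{eq:fair}.

\emph{Step 5: the marginals converge.} For fixed $k$, the numbers $y_v(k)$ are bounded uniformly in $v$ and $N$. Indeed, run the stationary process for one unit of time, and consider the first list with $J_1=v$. Association and the argument for \eqref{eq:crude} give
\[
p_v(k+1)\ge(1-e^{-\lambda/d})\,e^{-d}\min_up_u(k)^d .
\]
We may therefore multiply the approximate balance equation in \eqref{eq:ind} by $y_v(k)$ and apply \eqref{eq:fair}. For fixed $n$,
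\begin{equation}\label{eq:ent}
\sum_{k=1}^n\av{(p_v(k)-p_v(k+1))\,y_v(k)}\le\frac\lambda d\,\sE\sum_{k=1}^n(P(k-1)-P(k))\,\zeta_k+o(1).
\end{equation}
By summation by parts and $\log z\le z-1$, the sum on the right is
\[
\sum_{k=1}^nP(k-1)(\zeta_k-\zeta_{k-1})-P(n)\zeta_n\le\sum_{k=1}^n\Big(\frac{a_{k-1}}{a_k}P(k)-P(k-1)\Big)+a_n-P(n).
\]
The mean of this bound tends to zero by \eqref{eq:ind}.

With $\hat p_v(k)=p_v(k-1)q_k^*/q_{k-1}^*$, the left side of \eqref{eq:ent} equals
\[
\sum_{k=1}^n\Big\langle p_v(k)\log\frac{p_v(k)}{\hat p_v(k)}\Big\rangle-\av{p_v(n+1)\,y_v(n)} .
\]
For $p,\hat p\in(0,1]$ we have $p\log(p/\hat p)\ge p-\hat p+\frac12(p-\hat p)^2$. Also $\av{p_v(k)-\hat p_v(k)}\to0$ and $y_v(n)\le\log(1/q_n^*)$. Therefore
\[
\limsup_N\ \frac12\sum_{k=1}^n\av{(p_v(k)-\hat p_v(k))^2}\le q_{n+1}^*\log(1/q_n^*).
\]
The right side vanishes as $n\to\infty$. So $\av{|p_v(k)-\hat p_v(k)|}\to0$ for each $k$, and by induction $\av{|p_v(k)-q_k^*|}\to0$.

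By \eqref{eq:UI} we also have $\sE|p_{J_1}(1)-\lambda|\to0$, so $\sE|d\gamma_1(1)-(1-\lambda^d)|\to0$. Since $q_1^*-q_2^*=\lambda(1-\lambda^d)$, the case $k=1$ of \eqref{eq:ind} now gives $\av{|r_v-1|}\to0$. With Step~1 and Lemma~\ref{lem:graph}, this is Condition~\ref{cond}.
\end{proof}

\subsection{Proofs for random graph sequences}

\begin{proof}[Proof of Theorem~\ref{th:ER}]
Let $\mu=(N-1)p_N$. By Jensen's inequality, $\Delta\ge1/(1+\av D)$ and $\E\Delta\ge1/(1+\mu)$. If $\mu$ stays bounded along a subsequence, then $\av D$ is almost surely bounded along a further subsequence, so Condition~\ref{cond} fails. Since $\Delta\le3$, we may now assume $\mu\ge1$.

Put $z_v=|D_v/\mu-1|$. We claim that $\Delta\le C(1/\mu+\av{\psi(z)})$. First, $1/(1+D_v)\le2/\mu+4\psi(z_v)$. Next,
\[
|\rho_v-1|\le z_v+\sum_{u\sim v}\frac{z_u}{D_u}=z_v+s_v'+s_v'',
\]
where $s_v'$ collects the terms with $z_u>1/2$ and $s_v''$ the others. We have $\av{s'}\le2\av{\psi(z)}$. If $D_v>2\mu$, then $s_v''\le D_v/\mu\le2\psi(z_v)$. Otherwise the Cauchy--Schwarz inequality gives
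\[
(s''_v)^2\le\frac8\mu\sum_{u\sim v}z_u^2\one\{z_u\le1/2\},
\]
and these bounds sum over $v$ to at most $12\sum_u\psi(z_u)$. This proves the claim. As $\E z_v^2\le1/\mu$, we get $\E\Delta\le C/\mu$.

Finally,
\[
N\mu\av z=\max_{s\in\{\pm1\}^N}\sum_{u<v}(s_u+s_v)(\one\{u\sim v\}-p_N).
\]
For $\eta\in(0,1)$, Bernstein's inequality and a union bound give $\Pp(\av z>\eta)\le2^Ne^{-\eta^2N\mu/6}$. This is summable in $N$ when $\mu\to\infty$. By the Borel--Cantelli lemma and $\psi(z)\le z$, we get $\Delta(G_N)\to0$ almost surely.
\end{proof}

\section{Conclusion}\label{sec:concl}

The parameter $\Delta(G)$ decides whether JSQ($d$) on a graph has the classical mean-field limit, whether on a finite horizon, uniformly in time, or in steady state. It also gives the exact order of the largest bias over a finite or infinite horizon.

One point is left open. For the stationary law taken alone, we have proved the lower bound $\|\E\q^N(\infty)-\q^*\|_1\ge c\Delta$ only for vertex-transitive graphs. For other graphs our converse is qualitative. We expect this lower bound to hold in general. We also do not know whether the stationary mean queue length is at least $\sum_{k\ge1}q_k^*$ on every graph.

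\begin{thebibliography}{99}

\bibitem{AG} Allmeier, S. and Gast, N. (2024). Accuracy of the graphon mean field approximation for interacting particle systems. \emph{arXiv:2405.08623}.

\bibitem{BE} Baum, L.~E. and Eagon, J.~A. (1967). An inequality with applications to statistical estimation for probabilistic functions of Markov processes and to a model for ecology. \emph{Bull. Amer. Math. Soc.}, 73:360--363.

\bibitem{BMW} Budhiraja, A., Mukherjee, D., and Wu, R. (2019). Supermarket model on graphs. \emph{Ann. Appl. Probab.}, 29(3):1740--1777.

\bibitem{Gast} Gast, N. (2017). Expected values estimated via mean-field approximation are $1/N$-accurate. \emph{Proc. ACM Meas. Anal. Comput. Syst.}, 1(1).

\bibitem{GF} Goldsztajn, D. and Ferragut, A. (2025). Geometric lower bounds for the steady-state occupancy of processing networks with limited connectivity. \emph{arXiv:2505.08974}.

\bibitem{KR} Keliger, D. and R\'ath, B. (2024). Concentration and mean field approximation results for Markov processes on large networks. \emph{arXiv:2408.16908}.

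\bibitem{Kru} Kruzhkov, S.~N. (1970). First order quasilinear equations in several independent variables. \emph{Math. USSR Sb.}, 10:217--243.

\bibitem{LP} Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem{LM1} Luczak, M.~J. and McDiarmid, C. (2006). On the maximum queue length in the supermarket model. \emph{Ann. Probab.}, 34(2):493--527.

\bibitem{LM2} Luczak, M.~J. and McDiarmid, C. (2007). Asymptotic distributions and chaos for the supermarket model. \emph{Electron. J. Probab.}, 12:75--99.

\bibitem{McD} McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press.

\bibitem{Mit} Mitzenmacher, M. (2001). The power of two choices in randomized load balancing. \emph{IEEE Trans. Parallel Distrib. Syst.}, 12(10):1094--1104.

\bibitem{RM1} Rutten, D. and Mukherjee, D. (2020). Load balancing under strict compatibility constraints. \emph{arXiv:2008.07562}.

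\bibitem{RM2} Rutten, D. and Mukherjee, D. (2023). Mean-field analysis for load balancing on spatial graphs. \emph{arXiv:2301.03493}.

\bibitem{Szn} Sznitman, A.-S. (1991). Topics in propagation of chaos. \emph{Lecture Notes in Mathematics}, 1464:165--251. Springer.

\bibitem{VDK} Vvedenskaya, N.~D., Dobrushin, R.~L., and Karpelevich, F.~I. (1996). Queueing system with selection of the shortest of two queues: An asymptotic approach. \emph{Problemy Peredachi Informatsii}, 32(1):20--34.

\end{thebibliography}
\end{document}
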